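\documentclass[aps,prd,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\br#1{\langle #1\rangle}
\def\wt#1{\widetilde{#1}}
\def\Ocal#1{\mathcal{O}\left(#1\right)}

\begin{document}

\title{Linear and nonlinear tails:\\ a short proof of the exact decay rates in spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Szpak, Bizo\'n, Chmaj and Rostworowski on
the late-time tail of small radial waves subject to a potential and a nonlinearity. The equation
is solved in a Banach space of functions that have a tail, so one contraction argument yields the
solution, its decay rate and its amplitude.
\end{abstract}

\maketitle

\section{Introduction}

We study the radial Cauchy problem in three space dimensions
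\begin{equation}\label{wave}
  \Box u+\la Vu=F(u),\qquad u(0,r)=\eps f(r),\qquad \partial_t u(0,r)=\eps g(r),
\end{equation}
where $\Box=\partial_t^2-\Delta$, $\eps>0$, and $f\in C^1$, $g\in C^0$ vanish for $r\geq R$. The
functions $V$ and $F$ are continuous. For a real $k>2$ and an integer $p\geq3$ they satisfy
\begin{gather}
  |V(r)|\leq(1+r)^{-k},\qquad \lim_{r\to\infty}r^kV(r)=V_0, \label{V}\\
  F(u)=b_0u^p+\Ocal{|u|^{p+1}},\qquad |F(u)-F(v)|\leq F_2|u-v|\max(|u|,|v|)^{p-1} \label{F}
\end{gather}
for $|u|,|v|<1$. Put $q:=\min(k,p-1)\geq2$. Let $V_*:=V_0$ if $q=k$ and $V_*:=0$ otherwise, and
let $b_*:=b_0$ if $q=p-1$ and $b_*:=0$ otherwise. The main theorem of Szpak, Bizo\'n, Chmaj and
Rostworowski \cite[Theorem~9]{SBCR} says that for $\la=\wt\la\eps^{p-1}$, small $\eps$ and
$t\gg r+R$
\begin{equation}\label{main}
  u(t,r)=E\,t^{-q}+o(t^{-q}),\qquad E=e_p\eps^p+\Ocal{\eps^{p+1}},
\end{equation}
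where
\begin{equation}\label{ep}
  e_p:=2^{q-1}\int_{-R}^{R}\big(b_*h^p-\wt\la V_*h\big)\,dx,\qquad
  h(x):=-\frac x2f(|x|)+\frac12\int_{|x|}^\infty s\,g(s)\,ds.
\end{equation}

The proof in \cite{SBCR} has three layers. The first consists of weighted space-time estimates
for the data, the potential and the nonlinearity \cite{John,Asakura,ST,Sz-decay}, the last two of
which were simplified by Szpak \cite{Sz-simple}. The second is the convergence of a perturbation
series \cite{Sz-I}. It can be shortened by using Picard iterates, as is also done in \cite{Sz-I}.
The third is an asymptotic evaluation of the double integrals in the first nontrivial order,
followed by a comparison with the remainder. For $V=0$ there is also a scaling argument
\cite{Sz-scaling}, which again rests on the weighted estimates. These arguments place the upper
and lower limits of $t^qu$ close to $e_p\eps^p$, but do not show that the two agree. True limits
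were obtained later, in more general geometries and with much heavier tools
\cite{Hintz,LO,LX,GK,MWY}.

Our proof starts from the remark that \emph{having a tail is a closed condition}. We may therefore
put it into the definition of the Banach space in which the equation is solved. The amplitude then
depends linearly and boundedly on the unknown, and the contraction estimate bounds its error. The
only space-time estimate needed is the algebraic inequality (\ref{key}), which is used twice. Its
integral along a light ray gives the contraction, and as a majorant in the dominated convergence
theorem it shows that tails are preserved and identifies them. There is no series, no asymptotic
expansion of an integral, and no distinction between the cases $k<p-1$, $k=p-1$ and $k>p-1$. We
take only the formulas of d'Alembert and Duhamel from the theory of the wave equation.

The argument gives somewhat more than \cite{SBCR}. It proves that the limit $E$ exists, it does
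not need $F$ to be analytic, and it improves the error in $E$ to $\Ocal{\eps^{2p-1}}$. It also
shows that this error depends on $r$ in general, see (\ref{static}).

Several ingredients are borrowed. The unknown $w=(\partial_t+\partial_r)(ru)$, of which $u$ is an
average and which needs only one weight, is Christodoulou's \cite{Chr}. The weight $W$ below goes
back to John \cite{John}. Integration first along incoming and then along outgoing rays is used
for upper bounds in \cite{Sz-simple}, and for the leading term, once decay is known, in
\cite{MWY}. The radiation field is known to determine the amplitude \cite{LO,LX,MWY}, and a static
solution is known to give its spatial profile \cite{Hintz}. Spaces of functions with a limit at
infinity are a familiar device in the theory of integral equations. What we contribute is the
reduction of the whole theorem to (\ref{key}) and one fixed point.

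Section~\ref{sec:small}, with two elementary lemmas from the appendix, contains the complete proof
of (\ref{main}). The purely linear and purely nonlinear theorems of \cite{SBCR} are special cases.
Section~\ref{sec:finite} is a supplement, not needed for (\ref{main}), which covers the explicit
range of $\la$ considered in \cite{SBCR}.

\subsection*{Notation}

We write $\br r:=1+r$ and let $\Theta$ be the Heaviside function. A statement for $t\gg r+R$
refers to the limit $t\to\infty$, $r/t\to0$, so $r$ need not stay bounded. A solution of
(\ref{wave}) is a continuous solution of Duhamel's equation
\begin{equation}\label{duhamel}
  u=\eps v_1+L_0\big(F(u)-\la Vu\big),\qquad
  L_0N(t,r):=\frac1{2r}\int_0^td\tau\int_{|t-r-\tau|}^{t+r-\tau}\rho\,N(\tau,\rho)\,d\rho,
\end{equation}
where $v_1$ is the free wave with data $(f,g)$. This includes classical solutions.

We use the shifted null variables
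\begin{equation}
  \eta:=t-r+R+1,\qquad \xi:=\eta+2r,
\end{equation}
and take $(\eta,r)$ as coordinates on $\Omega:=\{\eta\geq1,\ r\geq0\}$. The average along an
outgoing ray and the integral along an incoming ray are
\begin{equation}
  \bar w(\eta,r):=\int_0^1w(\eta,\theta r)\,d\theta,\qquad
  JG(\eta,r):=\int_r^{(\xi-1)/2}G(\xi-2\rho,\rho)\,d\rho.
\end{equation}
Since $\xi$ is constant on incoming rays, $\xi^qJG=J(\xi^qG)$.

Let $X$ be the space of continuous functions $w$ on $\Omega$ such that
\begin{equation}
  \|w\|:=\sup_\Omega\xi^q|w|<\infty\quad\text{and}\quad
  w_\infty(r):=\lim_{\eta\to\infty}\xi^qw(\eta,r)\ \text{ exists uniformly in }r\geq0.
\end{equation}
The second property survives limits in the norm, so $X$ is a Banach space. We call $w_\infty$ the
tail of $w$ and write $\bar w_\infty(r)$ for its average over $[0,r]$. Both are bounded by $\|w\|$.

\section{Nonlinear case with a small potential}\label{sec:small}

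\subsection{Integral equation}

We look for the solution in the form $u=\bar w$, with $u=0$ for $r>t+R$. By
lemma~\ref{lem:sol} it suffices to solve
\begin{equation}\label{fix}
  w=\eps w_0+Sw,\qquad w_0:=-2h'(t+r),\qquad Sw:=J\big(rN(\bar w)\big),
\end{equation}
where $N(u):=\Theta(t)\,[F(u)-\la Vu]$. Note that $w_0$ has compact support in $\Omega$, so it
lies in $X$ and has tail zero.

The average of any $w\in X$ has three properties:
\begin{align}
  &|\bar w|\leq\|w\|\,W,\qquad W:=\xi^{-1}\eta^{1-q}\leq1, \label{mean1}\\
  &t^q\,\bar w-\bar w_\infty(r)\to0\qquad\text{for }t\gg r+R, \label{mean2}\\
  &r\,\bar w\to\Psi_w(\eta):=\int_0^\infty w(\eta,\rho)\,d\rho
    \qquad\text{as $r\to\infty$ with $\eta$ fixed}. \label{mean3}
\end{align}
For (\ref{mean1}), use $(\eta+2\rho)^{-q}\leq\eta^{2-q}(\eta+2\rho)^{-2}$ and note that the
average of $(\eta+2\rho)^{-2}$ over $0\leq\rho\leq r$ is $1/(\xi\eta)$. For (\ref{mean2}), note
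that $(\eta+2\rho)/t\to1$ uniformly in $0\leq\rho\leq r$. Finally, (\ref{mean3}) holds because
$q>1$. The function $\Psi_w$ is the radiation field, and for the free wave
$\Psi_{w_0}(\eta)=h(\eta-R-1)$.

We come to the basic inequality. With $\mu:=\min(\br r,\eta)\geq1$ we have on $\Omega$
\begin{equation}\label{key}
  \xi^q\,r\,\big(\br r^{-k}W+W^p\big)\leq m(\mu),\qquad m(s):=3^{q-1}s^{1-k}+s^{-3}.
\end{equation}
Indeed, $\xi/(\eta\br r)\leq1/\br r+2/\eta\leq3/\mu$, so $q\leq k$ and $2\leq q\leq p-1$ give
\begin{align*}
  \xi^qr\br r^{-k}W&\leq\Big(\frac{\xi}{\eta\br r}\Big)^{q-1}\br r^{q-k}\leq3^{q-1}\mu^{1-k},\\
  \xi^qr\,W^p&\leq\xi^{q+1-p}\,\eta^{-p(q-1)}\leq\mu^{-3}.
\end{align*}
As $k>2$, the constant $K:=\frac32\int_1^\infty m(s)\,ds$ is finite. Inequality (\ref{key}) says
that a long incoming ray feels the source only near its two ends, where $\eta$ or $r$ is bounded.

\begin{Theorem}\label{th:S}
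Let $a\leq1/2$ and $\delta:=K(|\la|+F_2a^{p-1})$. Then $S$ maps the ball
$B_a:=\{w\in X:\|w\|\leq a\}$ into $X$ with Lipschitz constant $\delta$, and
\begin{equation}\label{tail}
  (Sw)_\infty(r)=A[\Psi_w]-\la\int_r^\infty\rho\,V(\rho)\,\bar w_\infty(\rho)\,d\rho,\qquad
  A[\Psi]:=2^{q-1}\int\big(b_*\Psi^p-\la V_*\Psi\big),
\end{equation}
the last integral being taken over the domain of $\Psi$.
\end{Theorem}

\begin{proof}
The factor $\Theta(t)$ only restricts the integral $J$ to $\rho\leq\xi-R-1$, so $Sw$ is
continuous. For $w,z\in B_a$, the bounds (\ref{V}), (\ref{F}), (\ref{mean1}) and (\ref{key}) give
\begin{equation}\label{lip}
  \xi^qr\,|N(\bar w)-N(\bar z)|\leq(|\la|+F_2a^{p-1})\,\|w-z\|\,m(\mu).
\end{equation}
By lemma~\ref{lem:ray}, $\|Sw-Sz\|\leq\delta\|w-z\|$. Also $S0=0$.

It remains to find the tail of $Sw$. We have $\xi^qSw=JG$ with $G:=\xi^qrN(\bar w)$, and
$|G|\leq C\,m(\mu)$ by (\ref{lip}) with $z=0$. If $r$ is fixed and $\eta\to\infty$, then
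$\xi^qF(\bar w)\to0$, and (\ref{mean2}) gives
\begin{equation*}
  G\to-\la\,rV(r)\,\bar w_\infty(r).
\end{equation*}
If $\eta$ is fixed and $r\to\infty$, then $\xi/r\to2$, $r^qV\to V_*$ and $b_0r^{q+1-p}\to b_*$,
and (\ref{mean3}) gives
\begin{equation*}
  G\to2^q\big(b_*\Psi_w^p-\la V_*\Psi_w\big)(\eta).
\end{equation*}
By lemma~\ref{lem:ray}, $JG$ converges uniformly in $r$ to the function in (\ref{tail}).
\end{proof}

\subsection{Optimal decay estimate}

\begin{Theorem}\label{th:u}
Put $a:=2\eps\|w_0\|$, and let $\eps$ and $|\la|$ be so small that $a\leq1/2$ and $\delta\leq1/2$.
Then (\ref{wave}) has a unique global solution. It satisfies $|u|\leq aW$ for $r\leq t+R$, and for
$t\gg r+R$
\begin{equation}
  u(t,r)=E(r)\,t^{-q}+o(t^{-q}),\qquad \sup_{r\geq0}\big|E(r)-A[\eps h]\big|\leq a\delta^2.
\end{equation}
\end{Theorem}

\begin{proof}
By theorem~\ref{th:S}, $w\mapsto\eps w_0+Sw$ is a contraction of $B_a$ into itself. Let $w$ be its
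fixed point. By lemma~\ref{lem:sol}, $u=\bar w$ is the unique solution. Its bound is
(\ref{mean1}), and its asymptotic form is (\ref{mean2}) with $E:=\bar w_\infty$. Moreover,
\begin{equation}\label{born}
  \|w-\eps w_0-S(\eps w_0)\|=\|Sw-S(\eps w_0)\|\leq\delta\|w-\eps w_0\|=\delta\|Sw\|\leq a\delta^2.
\end{equation}
The tail of $\eps w_0$ is zero, so by (\ref{tail}) the tail of $S(\eps w_0)$ is the constant
$A[\eps h]$. Hence $|w_\infty-A[\eps h]|\leq a\delta^2$, and averaging gives the same bound for $E$.
\end{proof}

This already contains (\ref{main}). We now state the result in the form given in \cite{SBCR},
which also compares $u$ with the first nontrivial perturbation
$v_p:=L_0(b_0v_1^p-\wt\la Vv_1)$.

\begin{Theorem}\label{th:main}
Let $\la=\wt\la\eps^{p-1}$ with any fixed $\wt\la$. For small $\eps$ and $t\gg r+R$
\begin{equation}\label{final1}
  u(t,r)=E(r)\,t^{-q}+o(t^{-q}),\qquad E(r)=e_p\eps^p+\Ocal{\eps^{2p-1}}\ \text{ uniformly in }r,
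\end{equation}
and
\begin{equation}\label{final2}
  v_p(t,r)=e_p\,t^{-q}+o(t^{-q}),\qquad u(t,r)=\eps^pv_p(t,r)+\Ocal{\eps^{p+1}t^{-q}}.
\end{equation}
In particular, if $e_p\neq0$ then $u=\eps^pv_p\,[1+\Ocal\eps]$ and the decay rate is exactly
$t^{-q}$.
\end{Theorem}

\begin{proof}
Here $\delta=\Ocal{\eps^{p-1}}$ and $A[\eps h]=e_p\eps^p$, so (\ref{final1}) is
theorem~\ref{th:u}. If $F$ is replaced by $b_0u^p$, then $S(\eps w_0)$ becomes $\eps^pz$ with
$z\in X$ independent of $\eps$. We have $z_\infty=e_p$ by (\ref{tail}) and $\bar z=v_p$ by
lemma~\ref{lem:sol}, so (\ref{mean2}) gives the first half of (\ref{final2}). The replacement
changes $N(\eps v_1)$ by $\Ocal{\eps^{p+1}W^p}$. Hence $\|S(\eps w_0)-\eps^pz\|=\Ocal{\eps^{p+1}}$
by (\ref{key}) and lemma~\ref{lem:ray}. With (\ref{born}) and (\ref{mean1}) this gives
$|u-\eps v_1-\eps^pv_p|\leq C\eps^{p+1}W$. For $t\gg r+R$ we have $v_1=0$ and $t^qW\to1$, which
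proves the second half.
\end{proof}

Taking $V=0$ and any $k>p-1$ gives the purely nonlinear result \cite[Theorem~6]{SBCR}. For the
linear result \cite[Theorem~3]{SBCR}, take $F=0$, $F_2=0$ and any $p>k+1$ in theorem~\ref{th:u}.
Then $\eps$ scales out, and the amplitude for the data $(f,g)$ is
$-2^{k-1}\la V_0\int h+\Ocal{\la^2}$.

Formula (\ref{tail}), applied to the fixed point, also describes the amplitude exactly:
\begin{equation}\label{static}
  (rE)'(r)=A[\Psi_w]-\la\int_r^\infty\rho\,V(\rho)E(\rho)\,d\rho.
\end{equation}
Thus $(rE)''=\la V\,rE$ and $E(\infty)=A[\Psi_w]$. A nonzero $E$ is therefore constant only if
$\la V\equiv0$, and the error term for $E$ in (\ref{main}) must be allowed to depend on $r$.

\section{Nonlinear case with a potential of finite strength}\label{sec:finite}

In (\ref{main}) the coupling $\la$ tends to zero with $\eps$. The convergence theorems quoted in
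\cite{SBCR} are stated in the explicit range $\la<C_{q,k}^{-1}$, where
$C_{q,k}=2+\frac8{q-1}+\frac2{k-1}$. An equivalent norm on $X$, built from the usual weight
$r^{-1/2}$ of Hardy's inequality, extends theorem~\ref{th:u} to this range, because
$C_{q,k}^{-1}<(k-1)/10<(2k-3)/4$.

\begin{Theorem}\label{th:finite}
Let $0<\la_0<(2k-3)/4$. For $|\la|\leq\la_0$ and small $\eps$, the conclusions of
theorem~\ref{th:u} hold with $a$ and $\delta$ replaced by $C\eps$ and $C(|\la|+F_2\eps^{p-1})$,
where $C$ does not depend on $\la$ or $\eps$.
\end{Theorem}

\begin{proof}
Split $S=\la S_V+S_F$ into its linear and nonlinear parts. For $L,T\geq1$ put
\begin{equation*}
  \|w\|_*:=\sup_\Omega\frac{(\xi+T)^q|w|}{\varphi(r)},\qquad \varphi(r):=\min(\br r,L)^{-1/2}.
\end{equation*}
This norm is equivalent to $\|\cdot\|$. Let $\|w\|_*\leq1$, and split the integral
$(\xi+T)^qS_Vw$ at $\rho=\sqrt T$.

From $\varphi(\theta r)\leq\theta^{-1/2}\varphi(r)$ we get $|\bar w|\leq2\varphi\,(\eta+T)^{-q}$.
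So the part $\rho\leq\sqrt T$ is at most $(1+2T^{-1/2})^q$ times
\begin{equation*}
  2\int_r^\infty\br\rho^{1-k}\varphi(\rho)\,d\rho
  \leq\frac{4\br r^{3/2-k}}{2k-3}+\frac{2L^{3/2-k}}{k-2}
  \leq\Big(\frac4{2k-3}+\frac{2L^{2-k}}{k-2}\Big)\varphi(r).
\end{equation*}
For the other part we use $\varphi\leq1$ and apply (\ref{mean1}) and (\ref{key}) with $\eta+T$,
$\xi+T$ in place of $\eta$, $\xi$. The integrand at the point $(\eta',\rho)$ is then at most
$m(\br\rho)+m(\eta'+T)$, so the part $\rho\geq\sqrt T$ is at most $\frac32\int_{\sqrt T}^\infty m$.
Since $\varphi\geq L^{-1/2}$, the operator norm of $S_V$ is at most
\begin{equation*}
  \kappa:=(1+2T^{-1/2})^q\Big(\frac4{2k-3}+\frac{2L^{2-k}}{k-2}\Big)
  +\frac32L^{1/2}\int_{\sqrt T}^\infty m(s)\,ds.
\end{equation*}

Choose first $L$ and then $T$ so large that $\kappa\la_0<1$, and fix $\gamma\in(\kappa\la_0,1)$.
By theorem~\ref{th:S} applied to $S_F$, the Lipschitz constant of $S$ on the ball
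$\|w\|_*\leq\eps\|w_0\|_*/(1-\gamma)$ is at most $\kappa|\la|+CF_2\eps^{p-1}$, which is below
$\gamma$ for small $\eps$. Thus $w\mapsto\eps w_0+Sw$ is a contraction of this ball into itself,
and the proof of theorem~\ref{th:u} applies with $\|\cdot\|_*$ in place of $\|\cdot\|$.
\end{proof}

\appendix*
\section{Lemmas}

\begin{Lemma}\label{lem:sol}
For $t\geq0$ we have $\bar w_0=v_1$ on $\Omega$, and $\overline{J(rN)}=L_0N$ for every bounded
Borel function $N$ that vanishes for $t<0$ and for $r>t+R$. If $w$ solves (\ref{fix}) and
$\|w\|\leq1/2$, then $u=\bar w$, extended by zero to $r>t+R$, is the unique solution of
(\ref{wave}).
\end{Lemma}

\begin{proof}
The function $h$ is $C^1$ and vanishes outside $[-R,R]$. We have
$\bar w_0=[h(t-r)-h(t+r)]/r$, which is d'Alembert's solution. Its data are $(f,g)$, since
$h(-r)-h(r)=rf$ and $h'(-r)-h'(r)=rg$. Next, in the variables $(t,r)$,
\begin{equation*}
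  \overline{J(rN)}=\frac1r\int_0^rds\int_s^\infty\rho\,N(t-r+2s-\rho,\rho)\,d\rho.
\end{equation*}
Substitute $\tau=t-r+2s-\rho$ for $s$. The conditions $0\leq s\leq\min(r,\rho)$ become
$|t-r-\tau|\leq\rho\leq t+r-\tau$, and we obtain $L_0N$. Averaging (\ref{fix}) therefore gives
(\ref{duhamel}) for $r\leq t+R$. For $r\geq t+R$ the right-hand side of (\ref{duhamel}) vanishes,
so the extension by zero is continuous and solves (\ref{duhamel}) everywhere.

Let $\wt u$ be another solution. On a triangle $t+r\leq t_0$ it is bounded, while $|u|\leq1/2$, so
(\ref{F}) and the continuity of $F$ give $|F(u)-F(\wt u)|\leq C|u-\wt u|$ there. The maximum $d(t)$
of $|u-\wt u|$ on the slice at time $t$ then obeys $d(t)\leq C\int_0^t(t-\tau)\,d(\tau)\,d\tau$,
and $d=0$ by Gronwall's inequality.
\end{proof}

\begin{Lemma}\label{lem:ray}
Let $G$ be a Borel function on $\Omega$ with $|G|\leq C\,m(\mu)$. Then $|JG|\leq CK$. Suppose also
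that the pointwise limits $G_1(r):=\lim_{\eta\to\infty}G(\eta,r)$ and
$G_2(\eta):=\lim_{r\to\infty}G(\eta,r)$ exist. Then they are integrable, and
\begin{equation}
  JG(\eta,r)\to\int_r^\infty G_1(\rho)\,d\rho+\frac12\int_1^\infty G_2(\eta')\,d\eta'
  \qquad\text{as }\eta\to\infty,\text{ uniformly in }r\geq0.
\end{equation}
\end{Lemma}

\begin{proof}
Cut the ray $\eta'+2\rho=\xi$ at the point where $\br\rho=\eta'$. On the piece $\br\rho\leq\eta'$
regard $G$ as a function $G_1^\xi$ of $\rho$, and on the other piece as a function $G_2^\xi$ of
$\eta'$. Extend these functions by zero to $\rho\geq0$ and $\eta'\geq1$. Then
\begin{equation*}
  JG(\eta,r)=\int_r^\infty G_1^\xi(\rho)\,d\rho+\frac12\int_1^\eta G_2^\xi(\eta')\,d\eta',
\end{equation*}
with $|G_1^\xi(\rho)|\leq C\,m(1+\rho)$ and $|G_2^\xi(\eta')|\leq C\,m(\eta')$. This gives
$|JG|\leq CK$. As $\xi\to\infty$, we have $G_i^\xi\to G_i$ pointwise, hence in $L^1$ by dominated
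convergence. Since $\xi\geq\eta$, the limit follows and is uniform in $r$.
\end{proof}

\end{document}
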